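\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\oi{[0,1]}
\newcommand\ga{\alpha}
\newcommand\gf{\varphi}
\newcommand\cP{\mathcal P}
\newcommand\ctP{\widetilde{\mathcal P}}
\newcommand\tN{\widetilde N}
\newcommand\tPsi{\widetilde\Psi}
\newcommand\sumim{\sum_{i=1}^m}
\newcommand\prodim{\prod_{i=1}^m}
\newcommand\cut[1]{\lVert#1\rVert_\square}

\title[Quasi-random graphs and subgraph counts]
{Quasi-random graphs and subgraph counts:\\ a short proof of the Janson--S\'os theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80}

\begin{document}

\begin{abstract}
Janson and S\'os showed that, with some exceptions, a graph sequence is
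quasi-random as soon as all disjoint vertex sets of prescribed sizes carry the
expected number of copies of a fixed graph. Wang, Wang and Yue recently settled
the remaining cases. We give one short proof of these results, for equal and
unequal sizes and for labelled and symmetrized counts.

The main point is that the analytic part of the problem reduces to an
elementary fact: a multiaffine polynomial that is divisible by a linear form
involving all the variables is a constant multiple of that form. Apart from the
basic facts on graph limits, the only external tool is Ramsey's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $(G_n)$ be a sequence of graphs whose orders tend to infinity. It has been
known since the work of Thomason \cite{Thomason} and Chung, Graham and Wilson
\cite{CGW} that many ways of saying that $G_n$ resembles a random graph of
density $p$ amount to the same thing. The sequences singled out in this way are
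called \emph{$p$-quasi-random}, and a property that holds for exactly these
sequences is a \emph{$p$-quasi-random property}.

Fix a graph $F$ on $m$ vertices and proportions $\ga_1,\dots,\ga_m$. Janson and
S\'os \cite{JS} studied the requirement that any $m$ disjoint vertex sets with
these proportions carry about as many copies of $F$, with one vertex in each
set, as they would in a random graph. Their main results
\cite[Theorems 2.11 and 2.12]{JS} say that this is a quasi-random property if
$F$ has an edge and the proportions are not all $1/m$, and also when they are
all $1/m$ for several classes of graphs $F$. They conjectured that in the
latter case it is enough that $F$ has two edges, and this was proved by Wang,
Wang and Yue \cite{WWY}.

Our purpose is to give a short proof of all these statements
(Theorem~\ref{T}). After passing to a graph limit, the existing proof has three
stages. We keep this plan and simplify each stage.

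The first and longest stage describes the functions on $\oi^m$ whose integrals
vanish over all products of disjoint sets of given measures. In \cite{JS} this
takes an induction for the unbalanced case and a separate six-step argument for
the balanced case, both resting on lemmas from Janson \cite{J11}. Hatami,
Hatami and Li \cite{HHL} use Walsh expansions and iterated first variations
instead, and Janson \cite{J26} uses representations of the symmetric groups. We
replace sets by weight functions from the start. All that is needed then
follows by considering a single multiaffine polynomial (Section~\ref{Sanal}).

The second stage reduces the problem to graphons with two types. It is carried
out in \cite{JS} with Petrov's general removal lemma \cite{Petrov}, and
\cite{WWY} builds on that reduction. We need only one equation, and obtain it
directly from Ramsey's theorem, without modifying the graphon and without
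Lebesgue points (Section~\ref{Stwo}).

The third stage is algebraic. Here the decisive inequality is due to Wang, Wang
and Yue \cite{WWY}. We include a shorter version of their argument, which also
disposes of the degenerate cases (Section~\ref{Salg}).

\begin{remark}
Only the proof is new. The papers just mentioned also contain results that we
do not recover, such as the full description of the functions above in
\cite{HHL} and the results on repeated vertex sets in \cite{J26,WWY}.
\end{remark}

\section{Notation, background and the main result}\label{Smain}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. Graph
sequences always satisfy $|G_n|\to\infty$. Throughout, $F$ is a graph with
vertex set $\{1,\dots,m\}$, with $e=e(F)\ge1$ edges and with degrees
$d_1,\dots,d_m$. We fix $p\in(0,1]$ and a vector $\ga=(\ga_1,\dots,\ga_m)$ of
positive numbers with $|\ga|:=\sum_i\ga_i\le1$. We call $\ga$ \emph{balanced}
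if $\ga=(1/m,\dots,1/m)$.

For $U_1,\dots,U_m\subseteq V(G)$, let $N(F,G;U_1,\dots,U_m)$ count the
injective homomorphisms $F\to G$ that send $i$ into $U_i$ for each $i$. Let
$\tN(F,G;U_1,\dots,U_m)$ be the mean of this number over the $m!$ relabellings
of $F$.

\begin{definition}[\cite{JS}]
A sequence $(G_n)$ has the property $\cP(F;\ga)$ if
\begin{equation}\label{count}
N(F,G_n;U_1,\dots,U_m)=p^e\prodim|U_i|+o\bigl(|G_n|^m\bigr)
\end{equation}
uniformly over all disjoint $U_1,\dots,U_m\subseteq V(G_n)$ with
$|U_i|=\lfloor\ga_i|G_n|\rfloor$. It has the property $\ctP(F;\ga)$ if the same
holds with $\tN$ in place of $N$, and the property $\cP'(F;\ga)$ if it has
$\cP(F;\ga)$ for every relabelling of $F$.
\end{definition}

These properties descend from the theorem of Simonovits and S\'os \cite{SS},
in which $U_1=\dots=U_m$ is an arbitrary set. Sets of a fixed size were treated
by Shapira \cite{Shapira} and Yuster \cite{Yuster}. For $|\ga|=1$, the case
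$F=K_2$ was settled by Chung and Graham \cite{CG}. Larger complete graphs were
treated by Shapira and Yuster \cite{SY} for unbalanced $\ga$ and by Huang and
Lee \cite{HL} for balanced $\ga$. None of these results is used below.

\begin{theorem}[Janson and S\'os \cite{JS}; Wang, Wang and Yue \cite{WWY}]
\label{T}
Let $e(F)\ge1$ and $0<p\le1$, and let $\ga_1,\dots,\ga_m>0$ with $|\ga|\le1$.
\begin{enumerate}
\item[(i)] $\ctP(F;\ga)$ is a $p$-quasi-random property, except possibly when
$e(F)=1$ and $\ga$ is balanced.
\item[(ii)] $\cP(F;\ga)$ and $\cP'(F;\ga)$ are $p$-quasi-random properties,
except possibly when $F=K_2$ and $\ga$ is balanced.
\end{enumerate}
\end{theorem}

The assertions about $\ctP$ and $\cP'$ for unbalanced $\ga$, and about $\cP$
for $|\ga|<1$, form \cite[Theorem 2.11]{JS}. The balanced case with $e(F)>1$ is
stated in \cite[Theorem 2.12]{JS} for regular graphs, stars and disconnected
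graphs. For general $F$ it is \cite[Conjecture 2.13]{JS}, proved in
\cite[Theorem 1.5]{WWY}. The rest of (ii) is also from \cite{WWY}. When
$0<p<1$, the excluded cases are true exceptions; see \cite{CGW,JS,WWY}.

\section{Transfer to graph limits}\label{Strans}

All sets and functions are Borel measurable and all functions are real.
Integrals are with respect to Lebesgue measure, over the whole domain unless
otherwise indicated. A \emph{graphon} is a symmetric function $W:\oi^2\to\oi$.
The \emph{cut norm} is
\[
\cut K:=\sup_{\beta_1,\beta_2:\oi\to\oi}
\Bigl|\int K(x,y)\beta_1(x)\beta_2(y)\Bigr|.
\]
Given a partition of $\oi$ into sets $I_v$, $v\in V(G_n)$, of equal measure,
let $W_n$ be $1$ on $I_v\times I_w$ if $vw$ is an edge of $G_n$, and $0$
otherwise. We write $G_n\to W$ if the partitions can be chosen so that
$\cut{W_n-W}\to0$. We use two standard facts \cite{BCLSV,LSz06,LSz07}; see also
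\cite[Chapters 9 and 11]{Lovasz}.
\begin{itemize}
\item Every graph sequence has a subsequence that converges to a graphon.
\item $(G_n)$ is $p$-quasi-random if and only if it converges to the constant
graphon~$p$.
\end{itemize}

For a function $f$ on $\oi^m$, let $\tilde f$ be the mean of $f$ over all
permutations of the variables. Put
\[
\Psi_W(x_1,\dots,x_m):=\prod_{ij\in E(F)}W(x_i,x_j).
\]
Thus $\tPsi_W$ is the mean of $\Psi_W$ over the relabellings of $F$. For any
$\gf_1,\dots,\gf_m:\oi\to\oi$ we have the usual counting inequality
\begin{equation}\label{counting}
\Bigl|\int(\Psi_{W_n}-\Psi_W)\prodim\gf_i(x_i)\Bigr|\le e\,\cut{W_n-W}.
\end{equation}
Indeed, change $W_n$ to $W$ on one edge $ij$ at a time. When the variables
other than $x_i,x_j$ are fixed, the product of the remaining factors has the
form $\beta_1(x_i)\beta_2(x_j)$ with $0\le\beta_1,\beta_2\le1$.

Call a tuple $(\gf_1,\dots,\gf_m)$ of functions on $\oi$ \emph{admissible} if
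\[
\gf_i\ge0,\qquad \int\gf_i=\ga_i\quad(1\le i\le m),\qquad \sumim\gf_i\le1.
\]
The next lemma is the transfer principle of \cite{J11} and
\cite[Lemma 3.1]{JS}, stated for admissible tuples rather than for disjoint
sets. The proof is the usual random rounding.

\begin{lemma}\label{Ltrans}
Let $G_n\to W$. If $(G_n)$ has the property $\cP(F;\ga)$, then
$f:=\Psi_W-p^e$ satisfies
\begin{equation}\label{vanish}
\int f(x_1,\dots,x_m)\prodim\gf_i(x_i)=0
\quad\text{for all admissible }(\gf_1,\dots,\gf_m).
\end{equation}
If $(G_n)$ has the property $\ctP(F;\ga)$, then $f:=\tPsi_W-p^e$ satisfies
\eqref{vanish}.
\end{lemma}

\begin{proof}
Let $\nu:=|G_n|$. Place each vertex $v$, independently, in at most one of the
sets $X_1,\dots,X_m$, choosing $X_i$ with probability $\nu\int_{I_v}\gf_i$.
Only $O(\nu^{m-1})$ maps $V(F)\to V(G_n)$ fail to be injective, so
\begin{equation}\label{mean}
\mathbb E\,N(F,G_n;X_1,\dots,X_m)
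=\nu^m\int\Psi_{W_n}\prodim\gf_i(x_i)+O(\nu^{m-1}).
\end{equation}
Each $|X_i|$ has mean $\ga_i\nu$ and variance at most $\nu$. Hence
$D:=\sum_i\bigl||X_i|-\lfloor\ga_i\nu\rfloor\bigr|$ has mean $O(\sqrt\nu)$.

Remove the surplus vertices from the sets that are too large, and then fill up
the other sets with unused vertices, which is possible since $|\ga|\le1$. This
produces disjoint sets of sizes $\lfloor\ga_i\nu\rfloor$ and changes the count
by at most $D\nu^{m-1}$. By \eqref{count}, the left-hand side of \eqref{mean}
is therefore $\nu^mp^e\prod_i\ga_i+o(\nu^m)$. Dividing by $\nu^m$ and using
\eqref{counting}, we obtain \eqref{vanish}.

For $\ctP(F;\ga)$, use the same argument with \eqref{counting} and
\eqref{mean} averaged over the relabellings of $F$.
\end{proof}

\section{The analytic part}\label{Sanal}

For a bounded function $f$ on $\oi^m$, let $f_i$ be its $i$th marginal, the
function on $\oi$ obtained by integrating out all variables except the $i$th.
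The following lemma replaces \cite[Lemmas 4.3 and 4.6]{JS}. Its conclusions
also follow from \cite[Theorem 3.1 and Corollary 3.4]{HHL}. Note that $f$ is
not assumed to be symmetric.

\begin{lemma}\label{Lanal}
Let $f$ be a bounded function on $\oi^m$ that satisfies \eqref{vanish}. Then
there is a bounded function $g$ on $\oi$ with $\int g=0$ such that, almost
everywhere,
\begin{equation}\label{anal}
f_i=\ga_ig\quad(1\le i\le m)
\qquad\text{and}\qquad
\tilde f(x_1,\dots,x_m)=\frac1m\sumim g(x_i).
\end{equation}
If $|\ga|<1$, then $g=0$ a.e.
\end{lemma}

\begin{proof}
The constants $\gf_i=\ga_i$ are admissible, so $\int f=0$. Let $\psi$ be a
bounded function on $\oi$ with $\int\psi=0$, and define polynomials in
$t=(t_1,\dots,t_m)$ by
\[
Q(t):=\int f(x_1,\dots,x_m)\prodim\bigl(1+t_i\psi(x_i)\bigr),
\qquad L(t):=\sumim\ga_it_i.
\]
The functions $\gf_i:=\ga_i(1+t_i\psi)$ have integrals $\ga_i$ and sum
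$|\ga|+L(t)\psi$, and they are non-negative for small $t$. So they are
admissible, and $Q(t)=0$, for all small $t$ with $L(t)=0$. Being a polynomial,
$Q$ vanishes on the whole hyperplane $L=0$ and is thus divisible by $L$. But
$Q$ has degree at most $1$ in each variable, while $L$ has degree exactly $1$
in each variable. Hence the quotient is a constant:
\begin{equation}\label{QL}
Q=c(\psi)L.
\end{equation}
If $|\ga|<1$, then the $\gf_i$ are admissible for all small $t$, so
$c(\psi)=0$.

Comparing the coefficients of $t_i$ in \eqref{QL} gives
$\int f_i\psi=\ga_ic(\psi)$. Thus the bounded functions $f_i/\ga_i$ have mean
zero and have the same integral against each bounded $\psi$ of mean zero. They
are therefore a.e.\ equal to one function $g$, and $c(\psi)=\int g\psi$. If
$|\ga|<1$, the choice $\psi=g$ shows that $g=0$ a.e.

Next take $t=(1,\dots,1)$ in \eqref{QL}. Whether or not $|\ga|=1$, the
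right-hand side is $\int g\psi=\int g\,(1+\psi)$. The left-hand side is
unchanged if $f$ is replaced by $\tilde f$. Consequently the symmetric function
$r:=\tilde f-\frac1m\sum_ig(x_i)$ satisfies
\begin{equation}\label{diag}
\int r(x_1,\dots,x_m)\prodim\gf(x_i)=0
\end{equation}
for $\gf=1+\psi$, that is, for every bounded $\gf$ with $\int\gf=1$. By
scaling, \eqref{diag} holds for every bounded $\gf$ with $\int\gf>0$.

Finally we polarize. Let $A_1,\dots,A_m\subseteq\oi$ be any sets of positive
measure, and take $\gf=\sum_js_j\mathbf 1_{A_j}$ with all $s_j>0$. The
left-hand side of \eqref{diag} is a polynomial in $s_1,\dots,s_m$, which must
vanish identically. Its coefficient of $s_1\cdots s_m$ is
$m!\int_{A_1\times\dots\times A_m}r$. So $r$ has integral zero over every
product set, and $r=0$ a.e.
\end{proof}

\begin{remark}
Divisibility by $L$ also appears in \cite[Theorem 5.5]{J26} and in \cite{WWY}.
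There it is a test applied to elementary symmetric polynomials, after the space
of symmetric functions has been decomposed into irreducible representations.
Applying it to $Q$ itself makes both the decomposition and the symmetry
unnecessary. Polarization is classical, and is used for related purposes in
\cite{J26,Yue}.
\end{remark}

\section{Reduction to two points}\label{Stwo}

Lemma~\ref{Lanal} will give us an identity of the form
\begin{equation}\label{add}
\tPsi_W(x_1,\dots,x_m)=\frac1m\sumim h(x_i).
\end{equation}
We would like to evaluate it at $(x,\dots,x)$ and at $(x,\dots,x,y)$, but we
only know it almost everywhere. So we replace the copies of $x$ by random
points that look like $x$, as far as $h$ and $W(\cdot,y)$ can tell. The idea of
controlling the values of $W$ between such points by Ramsey's theorem comes
from Petrov \cite{Petrov}. We use the theorem in the following form
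\cite{Ramsey}: if the pairs of positive integers are coloured with finitely
many colours, then there are $m$ integers all of whose pairs have the same
colour.

From now on, $\theta_i:=1-d_i/e\in\oi$, and $0^0:=1$.

\begin{lemma}\label{Ltwo}
Suppose that a graphon $W$ and a function $h$ satisfy \eqref{add} a.e. Then,
for a.e.\ $(x,y)$, we have $h(x)\ge0$ and
\begin{equation}\label{two}
\sumim h(x)^{\theta_i}\,W(x,y)^{d_i}=(m-1)h(x)+h(y).
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, almost every $y$ has the property that \eqref{add} holds
at $(x_1,\dots,x_{m-1},y)$ for a.e.\ $(x_1,\dots,x_{m-1})$. Fix such a $y$. A
random vector in $\mathbb R^2$ lies almost surely in the support of its
distribution. Applied to $(h(\cdot),W(\cdot,y))$, this says that for a.e.\ $x$
all the sets
\[
B_k:=\bigl\{z:\ |h(z)-h(x)|<1/k,\ \ |W(z,y)-W(x,y)|<1/k\bigr\},\qquad k\ge1,
\]
have positive measure. Fix such an $x$. By Fubini's theorem again, it suffices
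to prove the assertion for these pairs $(x,y)$.

Given $k$, choose $z_1,z_2,\dots$ independently and uniformly in $B_k$. Almost
surely, \eqref{add} holds for any $m$ of these points, and for any $m-1$ of
them together with $y$. Fix such a sequence and give the pair $\{i,j\}$ the
colour $\lfloor kW(z_i,z_j)\rfloor$. Ramsey's theorem yields $m$ of the points,
say $z_1,\dots,z_m$, and a number $u_k\in\oi$ such that
$|W(z_i,z_j)-u_k|\le1/k$ for $1\le i<j\le m$. Now \eqref{add} at
$(z_1,\dots,z_m)$ and at $(z_1,\dots,z_{m-1},y)$ gives
\begin{align*}
u_k^e&=h(x)+O(1/k),\\
\sumim u_k^{e-d_i}\,W(x,y)^{d_i}&=(m-1)h(x)+h(y)+O(1/k),
\end{align*}
with implied constants depending only on $F$. For the second equation, note
that $y$ takes the place of vertex $i$ in a fraction $1/m$ of the permutations,
and that it then lies on $d_i$ of the $e$ edges.

Let $k\to\infty$ along a subsequence for which $u_k$ converges, to $u$ say. The
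first equation gives $h(x)=u^e\ge0$, and the second then becomes \eqref{two}.
\end{proof}

\section{The algebraic part}\label{Salg}

Equation \eqref{two}, together with the same equation with $x$ and $y$
interchanged, is the system of degree equations in
\cite[Example 7.4 and Remark 7.8]{JS}. It was solved by Wang, Wang and Yue
\cite[Section 3]{WWY}. The function $\gamma$ below is, up to an additive
constant, the one in their Lemma 3.1, and we use the same two properties of it.
Jensen's inequality shortens the rest.

\begin{lemma}\label{Lalg}
Suppose that $e>1$ and that $a,b,s\ge0$ satisfy
\begin{equation}\label{alg}
\sumim a^{\theta_i}s^{d_i}=(m-1)a+b,
\qquad
\sumim b^{\theta_i}s^{d_i}=(m-1)b+a.
\end{equation}
Then $a=b$.
\end{lemma}

\begin{proof}
If $s=0$, only isolated vertices contribute to the first sum, which is
therefore at most $(m-2)a$. This forces $a=b=0$.

If $s>0$, we may replace $(a,b,s)$ by $(a/s^e,b/s^e,1)$ and so assume $s=1$.
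Then \eqref{alg} reads
\[
\gamma(a)=\gamma(b)=a+b,
\qquad\text{where}\quad
\gamma(z):=\sumim z^{\theta_i}-(m-2)z.
\]
The function $\gamma$ is continuous on $[0,\infty)$. Since $\sum_id_i=2e$, we
have $\sum_i\theta_i=m-2$, and thus
\[
\gamma'(z)=\sumim\theta_i\bigl(z^{\theta_i-1}-1\bigr),\qquad z>0.
\]
As $e>1$, some vertex $i$ lies on one edge but not on another, so that
$0<\theta_i<1$. Hence $\gamma'$ is strictly decreasing and strictly convex,
with $\gamma'(1)=0$. In particular, $\gamma$ is largest at $1$, so
$a+b\le\gamma(1)=2$. If, say, $a<b$, then Jensen's inequality gives
\[
0=\frac{\gamma(b)-\gamma(a)}{b-a}
=\frac1{b-a}\int_a^b\gamma'(z)\,\mathrm dz
>\gamma'\Bigl(\frac{a+b}2\Bigr)\ge\gamma'(1)=0,
\]
which is absurd.
\end{proof}

\section{Completing the proof of Theorem \ref{T}}\label{Spf}

Suppose first that $(G_n)$ is $p$-quasi-random, and let
$U_1,\dots,U_m\subseteq V(G_n)$. If $\gf_i$ is the indicator of
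$\bigcup_{v\in U_i}I_v$, then
\[
N(F,G_n;U_1,\dots,U_m)
=|G_n|^m\int\Psi_{W_n}\prodim\gf_i(x_i)+O\bigl(|G_n|^{m-1}\bigr).
\]
So \eqref{counting} with $W=p$ gives \eqref{count}, uniformly in the sets. This
holds for every labelling of $F$, and thus $(G_n)$ has all three properties.

For the converse, since $\cP'(F;\ga)$ implies $\cP(F;\ga)$, we may suppose that
$(G_n)$ has $\ctP(F;\ga)$ or $\cP(F;\ga)$, and that we are not in the
corresponding excluded case. By the two facts quoted in Section~\ref{Strans},
it suffices to show that every limit $W$ of a subsequence equals $p$ a.e.

Let $f$ be as in Lemma~\ref{Ltrans} and $g$ as in Lemma~\ref{Lanal}. For either
property, $\tilde f=\tPsi_W-p^e$. Hence \eqref{add} holds a.e.\ with
$h:=p^e+g$, and by Lemma~\ref{Ltwo} so does \eqref{two}. We claim that $g=0$
a.e. At least one of the following cases applies.
\begin{enumerate}
\item[(a)] \emph{$|\ga|<1$.} Then the claim is part of Lemma~\ref{Lanal}.

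\item[(b)] \emph{$f$ is symmetric and $\ga_i\ne\ga_j$ for some $i,j$.} Then
$\ga_ig=f_i=f_j=\ga_jg$ a.e., so $g=0$ a.e.

\item[(c)] \emph{$e>1$.} Apply \eqref{two} to $(x,y)$ and to $(y,x)$.
Lemma~\ref{Lalg} gives $h(x)=h(y)$ for a.e.\ $(x,y)$. So $g$ is a.e.\ constant,
and the constant is $\int g=0$.

\item[(d)] \emph{$f=\Psi_W-p^e$ and $F$ has an isolated vertex $i$.} Then $f$
does not depend on $x_i$, so $\ga_ig=f_i=\int f=0$ a.e.
\end{enumerate}
Indeed, (a)--(c) cover part (i) of the theorem, and also part (ii) when
$F=K_2$, since then $\Psi_W=W$ is symmetric. Every other $F$ has two edges or
an isolated vertex, so (c) and (d) cover the rest of part (ii).

Thus $h=p^e$ a.e., and \eqref{two} becomes
\[
\sumim\bigl(W(x,y)/p\bigr)^{d_i}=m\qquad\text{a.e.}
\]
Since some $d_i$ is positive, the function $s\mapsto\sum_i(s/p)^{d_i}$ is
strictly increasing on $[0,\infty)$. It takes the value $m$ at $s=p$. Hence
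$W=p$ a.e. \qed

\begin{remark}
Cases (a) and (b) already give \cite[Theorem 2.11]{JS}, so that theorem does
not need Section~\ref{Salg}. The special role of the balanced vector is visible
in \eqref{QL}. If $f$ is symmetric then so is $Q$, and a symmetric polynomial
can be a non-zero multiple of $L$ only when all $\ga_i$ are equal.
\end{remark}

\end{document}
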